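\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{defn}{Definition}
\newtheorem*{rk}{Remark}
\newtheorem*{bsp}{Example}
\newtheorem*{notn}{Notation}

\newcommand{\f}[1][p]{\mathbb{F}_{#1}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\xx}{\mathfrak{X}}
\newcommand{\yy}{\mathcal{Y}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title[The strong Oliver conjecture for symmetric groups]{On the strong Oliver
conjecture for Sylow subgroups of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green, H\'ethelyi and Mazza proved the strong form of Oliver's $p$-group
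conjecture, together with its module version, for the Sylow $p$-subgroups of
the symmetric groups. We give a short self-contained proof, which moves an
offender into the base group one generator at a time. For odd~$p$ it applies
to the wreath product of a nontrivial abelian $p$-group with any $p$-group of
permutations.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}
\noindent
In his work on the Martino--Priddy conjecture, Oliver~\cite{Oliver} attached a
characteristic subgroup $\xx(S)$ to each finite $p$-group~$S$. He conjectured
that for odd~$p$ it contains the Thompson subgroup $J(S)$, which is generated by
the elementary abelian subgroups of largest order. The intended application, to
the existence and uniqueness of linking systems, was later obtained by
Chermak~\cite{Chermak} by another route. The conjecture itself appears to be
still open.

Green, H\'ethelyi and Lilienthal~\cite{GHL} translated it into a question about
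modules. Green, H\'ethelyi and Mazza~\cite{GHM} then defined a subgroup
$\yy(S)$, which lies in $\xx(S)$ for odd~$p$ and is recalled in
\S\ref{section:Y}, and they proposed two stronger conjectures.

\begin{conjecture}[Conjecture~1.3 of \cite{GHM}]
\label{conj:group}
Every finite $p$-group $S$ satisfies $J(S) \leq \yy(S)$.
\end{conjecture}

\noindent
All our modules are finite-dimensional right modules. Let $V$ be a faithful
$\f G$-module. An \emph{offender} is an elementary abelian $p$-subgroup
$1 \neq E \leq G$ with $\abs{E}\abs{C_V(E)} \geq \abs{V}$, and $V$ is an
\emph{$F$-module} if it has an offender. An element $1 \neq g \in G$ is
\emph{quadratic} if $V(g-1)^2 = 0$.

\begin{conjecture}[Conjecture~1.4 of \cite{GHM}]
\label{conj:module}
If $V$ is a faithful $F$-module for the finite $p$-group~$G$, then some element
of $\Omega_1(Z(G))$ is quadratic on~$V$.
\end{conjecture}

\noindent
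The main theorem of~\cite{GHM} verifies both conjectures for the Sylow subgroups
of the symmetric groups. We give a simpler proof, which uses only the following
property of these groups.

\begin{hypothesis}
\label{hypo:base}
$G$ is a finite $p$-group and $B$ is an elementary abelian normal subgroup
such that
\begin{enumerate}
\item
\label{enum:basis}
$B$ has an $\f$-basis $X$ which $G$ permutes by conjugation;
\item
\label{enum:cent}
every element of order $p$ in $C_G(B)$ lies in~$B$.
\end{enumerate}
\end{hypothesis}

\begin{theorem}
\label{thm:base}
Let $p$ be odd, and assume Hypothesis~\ref{hypo:base}. Then
$J(G) = B \leq \yy(G)$, and $G$ satisfies Conjecture~\ref{conj:module}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:orbit}, an elementary abelian subgroup which is not
contained in~$B$ cannot have largest order. So $J(G) = B$, and $B \leq \yy(G)$
by Lemma~\ref{lemma:Y}.

Let $V$ be a faithful $F$-module, and let $\mm$ be the set of elementary abelian
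subgroups $E \leq G$ for which $\abs{E}\abs{C_V(E)}$ is largest. The trivial
subgroup gives the value $\abs{V}$ and an offender gives at least as much, so
$\mm$ has nontrivial members. Among these, choose $E$ with $\abs{E \cap B}$ as
large as possible. Then $E \leq B$ by Proposition~\ref{prop:replace}. For
$g \in G$, Lemma~\ref{lemma:measure} shows that the subgroup $EE^g$ of~$B$
belongs to~$\mm$, and so $E^g = E$ by the choice of~$E$. Thus
$E \trianglelefteq G$.

It follows that $C_E(V/C_V(E))$ is normal in~$G$. It is nontrivial by
Lemma~\ref{lemma:Timmesfeld}, so it contains an element $z$ of order~$p$ in
$Z(G)$. Now $V(z-1) \leq C_V(E) \leq C_V(z)$, which says that $z$ is quadratic.
\end{proof}

\begin{theorem}[Theorem~1.6 of \cite{GHM}]
\label{thm:main}
Let $p$ be any prime and $n \geq 1$. Then every Sylow $p$-subgroup $P$ of $S_n$
satisfies Conjectures \ref{conj:group} and~\ref{conj:module}.
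\end{theorem}

\begin{proof}
Put $k = \lfloor n/p \rfloor$, and let $H$ be a Sylow $p$-subgroup of~$S_k$. The
group $C_p \wr H = C_p^k \rtimes H$ embeds in $S_n$, and its order
$p^k \abs{H}$ is the $p$-part of~$n!$. So we may take $P = C_p \wr H$. Since $H$
permutes the standard basis of $B = C_p^k$ faithfully, we have $C_P(B) = B$, and
Hypothesis~\ref{hypo:base} holds. For odd~$p$, apply Theorem~\ref{thm:base}.

If $p = 2$, then $\yy(P) = P$ by Lemma~\ref{lemma:Y}. Moreover, if $P$ has a
faithful $F$-module then $P \neq 1$, and any central involution~$z$ is quadratic
because $(z-1)^2 = z^2 - 1 = 0$.
\end{proof}

\begin{bsp}
Let $A \neq 1$ be an abelian $p$-group and $H$ any $p$-subgroup of~$S_k$. Then
$G = A \wr H$ satisfies Hypothesis~\ref{hypo:base} with $B = \Omega_1(A)^k$, as
$C_G(B) = A^k$. The hypothesis clearly passes to direct products. For odd~$p$
not dividing~$q$, Weir~\cite{Weir} showed that the Sylow $p$-subgroups of
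$\GL_n(\f[q])$ are direct products of groups
$C_{p^r} \wr C_p \wr \cdots \wr C_p$. So Theorem~\ref{thm:base} also recovers
this case of \cite[Theorem~1.8]{GHM}.
\end{bsp}

\noindent
The only earlier proof of Theorem~\ref{thm:main} that we know is the one
in~\cite{GHM}. It constructs a weakly closed quadratic offender, develops an
orthogonality relation on~$G$, and carries an auxiliary hypothesis about direct
products up the tower of wreath products. Here a single replacement step,
Proposition~\ref{prop:replace}, does the work of all three. The older argument
also proves the weak closure conjecture \cite[Conjecture~4.6]{GHM} for these
groups, and ours does not. That conjecture is false in
general~\cite{GreenLynd}.

Improving a subgroup by exchanging some of its elements for commutators is an
idea of Thompson and Glauberman. The closest such result for offenders is due to
Lynd~\cite{Lynd}. Using Glauberman's work~\cite{Glauberman} and the Lazard
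correspondence, he shows that for $p \geq 5$ every $F$-module has a quadratic
offender which is normal in its normal closure. For $p \geq 5$ this gives
another way to place an offender in~$B$, but it is much deeper than our step and
does not cover $p = 3$. The passage from an offender in an abelian normal
subgroup to a central quadratic element is known \cite[Theorem~1.5(1)]{GHM2}.
We include its proof, so that Theorem~\ref{thm:main} depends on no quoted
result. Duan and An have recently proved Conjecture~\ref{conj:module} for groups
of maximal class~\cite{DuanAn1} and of class at most $p+2$~\cite{DuanAn2}. For
odd~$p$, neither family contains the Sylow $p$-subgroups of~$S_{p^3}$.

\subsection*{Structure of the paper}
Sections \ref{section:Y} and~\ref{section:measure} reprove the known facts that
we need about $\yy(S)$ and about offenders. The new argument is in
Section~\ref{section:replace}.

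\section{The subgroup $\yy(S)$}
\label{section:Y}

\begin{notn}
We write $g^h = h^{-1}gh$ and $[g,h] = g^{-1}g^h$, and commutators are
left-normed. For $v$ in a module, $[v,g] = v(g-1)$.
\end{notn}

\begin{defn}[\cite{GHM}]
A chain $1 = Y_0 \leq Y_1 \leq \cdots \leq Y_r$ of normal subgroups of the
finite $p$-group $S$ is a \emph{$Y$-series} if
\[
[\Omega_1(C_S(Y_{i-1})), Y_i, Y_i] = 1 \qquad \text{for $1 \leq i \leq r$.}
\]
The subgroup $\yy(S)$ is the largest one at which a $Y$-series ends.
\end{defn}

\noindent
We use only that $\yy(S)$ contains the last term of each $Y$-series. The next
statement is contained in \cite[Lemma~2.1]{GHM}.

\begin{lemma}
\label{lemma:Y}
Let $B$ be an abelian normal subgroup of the finite $p$-group~$S$. Then
$B \leq \yy(S)$. If $p = 2$ and $C_S(B) = B$, then $\yy(S) = S$.
\end{lemma}

\begin{proof}
As $[S,B,B] = 1$, the chain $1 \leq B$ is a $Y$-series. For the second claim,
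continue it by normal subgroups $B = Y_1 < \cdots < Y_r = S$, each of index two
in the next. For $i \geq 2$ the group $W = \Omega_1(C_S(Y_{i-1}))$ lies in~$B$,
so it is elementary abelian. The action of $Y_i$ on~$W$ factors through
$Y_i/Y_{i-1}$, whose generator $t$ satisfies $(t-1)^2 = 0$ on~$W$. Hence
$[W,Y_i,Y_i] = 1$.
\end{proof}

\section{Subgroups of largest measure}
\label{section:measure}

\begin{notn}
Let $G$ be a finite $p$-group and $V$ a faithful $\f G$-module. For $A \leq G$
put $m(A) = \abs{A}\abs{C_V(A)}$. Let $\mu$ be the largest value of~$m$ on the
elementary abelian subgroups of~$G$, including the trivial one. As in
\S\ref{section:intro}, $\mm$ is the set of elementary abelian subgroups $A$ with
$m(A) = \mu$.
\end{notn}

\noindent
The first lemma is the measuring argument of Chermak and
Delgado~\cite{ChermakDelgado}. The second is a form of Timmesfeld's replacement
theorem~\cite{Timmesfeld}, with the standard proof; see \cite{ChermakDelgado}
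and \cite[\S9.2]{KS}.

\begin{lemma}
\label{lemma:measure}
If $A_1, A_2 \in \mm$ and $[A_1,A_2] = 1$, then $A_1A_2$ and $A_1 \cap A_2$
belong to~$\mm$, and $C_V(A_1 \cap A_2) = C_V(A_1) + C_V(A_2)$.
\end{lemma}

\begin{proof}
Put $W = C_V(A_1) + C_V(A_2)$, a subspace of $C_V(A_1 \cap A_2)$. Since
$C_V(A_1) \cap C_V(A_2) = C_V(A_1A_2)$, we have
\[
\mu^2 = m(A_1)\,m(A_2) = m(A_1A_2) \abs{A_1 \cap A_2} \abs{W}
\leq m(A_1A_2)\,m(A_1 \cap A_2) \leq \mu^2 .
\]
So equality holds throughout.
\end{proof}

\begin{lemma}
\label{lemma:Timmesfeld}
If $1 \neq E \in \mm$, then $C_E(V/C_V(E)) \neq 1$.
\end{lemma}

\begin{proof}
Put $C = C_V(E)$. For $v \in V$, let $E_v$ be the stabilizer in~$E$ of the coset
$v + C$, and let $W_v$ be spanned by $C$ and the vectors $[v,a]$ with $a \in E$.
The $E$-orbit of $v + C$ consists of cosets contained in $v + W_v$, so
$\abs{E : E_v} \leq \abs{W_v : C}$. Also $E_v$ centralizes~$W_v$, because
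$v(a-1)(c-1) = v(c-1)(a-1) = 0$ for $a \in E$ and $c \in E_v$. Therefore
\[
m(E_v) \geq \abs{E_v}\abs{W_v} \geq \abs{E}\abs{C} = \mu ,
\]
which forces $E_v \in \mm$ and $C_V(E_v) = W_v$.

Let $Q = C_E(V/C) = \bigcap_v E_v$. Repeated use of Lemma~\ref{lemma:measure}
gives $C_V(Q) = \sum_v W_v = [V,E] + C$. This subspace is proper, since $V/C$ is
a nonzero module for the $p$-group~$E$. Hence $Q \neq 1$.
\end{proof}

\section{Replacement}
\label{section:replace}
\noindent
Throughout this section $p$ is odd. By \cite[Lemma~4.1]{GHL}, quadratic action
passes from an element to certain of its commutators. We begin with an analogue
for transvections.

\begin{lemma}
\label{lemma:transvection}
Let $U$ be an $\f K$-module for a finite $p$-group~$K$. Let $e, b \in K$, and
suppose that $y = [e,b]$ commutes with~$b$. If $\abs{U : C_U(e)} \leq p$, then
$\abs{C_U(y)} \geq \abs{C_U(e)}$.
\end{lemma}

\begin{proof}
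Recall that $\abs{[U,g]} = \abs{U : C_U(g)}$ for each $g \in K$. Put
$f = e^b = ey$. The subspaces $[U,e]$ and $[U,f]$ have the same dimension, which
is at most one. If they are equal, then $y = e^{-1}f$ acts trivially on
$U/[U,e]$. So $[U,y] \leq [U,e]$, and we are done.

Otherwise $[U,e] \cap [U,f] = 0$. Since $y^b = y$, we have
$e^{b^2} = fy = fe^{-1}f$. Let $u \in U$ be fixed by this element. Then
$ufe^{-1} = uf^{-1}$, and subtracting $uf$ gives
\[
uf(e^{-1} - 1) = u(f^{-1} - f) \in [U,e] \cap [U,f] = 0 .
\]
Hence $uf^2 = u$. As $f$ has odd order we get $uf = u$, and so $uy = ufy = u$.
Thus $C_U(y)$ contains $C_U(e^{b^2})$, which has the same order as $C_U(e)$.
\end{proof}

\begin{rk}
The lemma fails for $p = 2$: on the permutation module $\f[2]^4$, take
$e = (1\,2)$ and $b = (1\,3)(2\,4)$, so that $y = (1\,2)(3\,4)$.
\end{rk}

\begin{lemma}
\label{lemma:orbit}
Assume Hypothesis~\ref{hypo:base}, and let $E \leq G$ be elementary abelian with
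$E \nleq B$. Then there are a subgroup $E_0$ of index~$p$ in~$E$, an element
$e \in E \setminus E_0$ and an element $b \in B$ such that
\begin{enumerate}
\item
$E \cap B \leq E_0$;
\item
$E_0 \langle b, b^e \rangle$ is elementary abelian of order
$p^2 \abs{E_0} = p\abs{E}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hypothesis~\ref{hypo:base}\,(\ref{enum:cent}), $E$ moves some $x \in X$.
Choose a subgroup $E_0$ of index~$p$ in~$E$ which contains $C_E(x)$, and
therefore contains $E \cap B$. Pick $e \in E \setminus E_0$. The $E$-orbit
of~$x$ splits into $p$ orbits of~$E_0$, and $e$ permutes these cyclically. Let
$b$ be the product of the elements in one of them.

The elements $b$, $b^e$ and $b^{e^2}$ centralize~$E_0$. As $p \geq 3$, they are
products of disjoint nonempty subsets of~$X$, so they are linearly independent
in~$B$. Hence $\langle b, b^e \rangle$ has order~$p^2$. If $b^i (b^e)^j$ lies
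in~$E_0$, then it commutes with~$e$ and so equals $(b^e)^i (b^{e^2})^j$; this
forces $i \equiv j \equiv 0 \pmod p$. So $E_0 \cap \langle b, b^e \rangle = 1$.
\end{proof}

\begin{proposition}
\label{prop:replace}
Assume Hypothesis~\ref{hypo:base}, and let $V$ be a faithful $\f G$-module. If
$E \in \mm$ and $E \nleq B$, then there is an $E^* \in \mm$ with
$E^* \cap B > E \cap B$.
\end{proposition}

\begin{proof}
Take $E_0$, $e$ and $b$ as in Lemma~\ref{lemma:orbit}, and put
\[
y = [e,b] = (b^e)^{-1} b \in B , \qquad E^* = E_0 \langle y \rangle .
\]
By that lemma $y \notin E_0$, the group $E^*$ is elementary abelian of
order~$\abs{E}$, and $E^* \cap B > E \cap B$.

Both $e$ and $b$ centralize~$E_0$, so they act on $U = C_V(E_0)$. We have
$C_V(E) = C_U(e)$ and $C_V(E^*) = C_U(y)$. The inequality
$m(E_0) \leq \mu = m(E)$ says precisely that $\abs{U : C_U(e)} \leq p$. Moreover
$y$ commutes with~$b$, as both lie in~$B$. Lemma~\ref{lemma:transvection} now
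gives $\abs{C_V(E^*)} \geq \abs{C_V(E)}$, and therefore $E^* \in \mm$.
\end{proof}

\end{document}
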